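\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Tr{Tr}
\newcommand\bG{{\mathbf G}}
\newcommand\bP{{\mathbf P}}
\newcommand\bR{{\mathbf R}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\BC{{\mathbb C}}
\newcommand\BF{{\mathbb F}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CE{{\mathcal E}}
\newcommand\CF{{\mathcal F}}
\newcommand\CG{{\mathcal G}}
\newcommand\CL{{\mathcal L}}
\newcommand\CP{{\mathcal P}}
\newcommand\CW{{\mathcal W}}
\newcommand\CY{{\mathcal Y}}
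\newcommand\inv{^{-1}}
\newcommand\scal[2]{\langle #1,#2\rangle}

\begin{document}

\title[Projections of Generalised Gelfand-Graev Characters]{On the Projections of Generalised Gelfand-Graev Characters to Arbitrary Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CF$ be any family of irreducible characters of a finite reductive group in odd good characteristic. We prove that the projections to $\CF$ of the generalised Gelfand-Graev characters attached to its wave front set are explicit sums of Mellin transforms, indexed by a subquotient of the component group of that class. There is no condition on the centre, the Lusztig series, the local systems on the class, or the size of the field. The proof treats all types together. It uses perverse sheaves over large fields, and then the Glauberman correspondence. For unipotent families the subquotient is Lusztig's canonical quotient, and we obtain the formula of Digne, Lehrer and Michel without its hypotheses.
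\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bG$ is a connected reductive group over $\overline\BF_p$, and $F$ is the Frobenius endomorphism of an $\BF_q$-structure on $\bG$. We assume that $p$ is odd and good for $\bG$; oddness is an extra condition only if all simple factors have type $A$. Nothing is assumed about $q$ or about the centre of $\bG$. Our aim is to describe how the irreducible characters of $\bG^F$ occur in the generalised Gelfand-Graev characters of their wave front set. These multiplicities give the values of the dual characters on their unipotent support \cite[Prop.~2.12]{DLM}.

Let $\CF$ be a family of irreducible characters with wave front set $C$. Let $u\in C^F$, and let $A=A(u)$ be the component group of its centraliser. Each $g\in A$ gives a rational element $u_g\in C^F$ and a generalised Gelfand-Graev character $\Gamma_{u_g}$. Lusztig \cite{US} computed the sum over $g$ of the multiplicities of $\rho\in\CF$ in the $\Gamma_{u_g}$. The individual terms have been studied in several situations.

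Digne, Lehrer and Michel \cite[Thm.~6.5]{DLM} showed that the projection $\Proj_\CF\Gamma_{u_g}$ is, up to sign and duality, a Mellin transform. They assume that $\bG$ is simple and adjoint, that $\CF$ is unipotent, that $A$ equals its canonical quotient, and that at most one local system on $C$ lies outside the principal block. Brunat, Dudas and Taylor \cite{BDT} proved a conjecture of Kawanaka \cite{K} for all unipotent families of simple adjoint groups, leaving open the comparison with Lusztig's labels. Geck and H\'ezard \cite{GH} and Taylor \cite{T13} studied characters whose generic denominator is as large as possible. Most recently Wang \cite{W} used descent and the theta correspondence to treat all characters of symplectic and orthogonal groups, for $p$ and $q$ large; see also \cite{LW}.

We treat all groups and all families. Our main result, Theorem \ref{thm:main}, says that for a suitable $u$ there are $F$-stable subgroups $N\trianglelefteq H\le A$ such that
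$$
\Proj_\CF\Gamma_{u_g}=\sum_{\substack{aH\in A/H\\ a\inv gF(a)\in H}}\mu_{a\inv gF(a)N},
\qquad \mu_x=\sum_\chi\chi(1)\rho_{(x,\chi)}.
$$
Here the $\rho_{(x,\chi)}$ are the members of $\CF$. The element $x$ runs over the $F$-classes of $H/N$, and $\chi$ runs over the irreducible characters of a twisted group algebra of the $F$-centraliser of $x$. In particular the theorem covers the spin groups and the non-unipotent families of the exceptional groups.

The paper is arranged as follows. In \S\ref{s:ggg} we collect the facts about families that we need, and in \S\ref{s:sums} those about characteristic functions of perverse sheaves. In \S\ref{s:basis} we show that over large fields the endomorphism algebra of the projection has an approximate orthonormal basis, given by simple perverse sheaves which $A\times A$ permutes transitively. In \S\ref{s:unit} an integrality argument decomposes the unit element in this basis and produces $H$ and $N$. The main theorem is proved in \S\ref{s:main}. There we also identify the labels with Lusztig's for unipotent families (Corollary \ref{cor:uni}), and prove a statement of Kawanaka's type for arbitrary series (Proposition \ref{prop:kaw}).

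The shape of the answer was suggested by the classification of finite dimensional modules over $W$-algebras, due to Losev and Ostrik \cite{LO} and to Bezrukavnikov and Losev \cite{BL}. The algebras of \S\ref{s:basis} are analogues of Lusztig's asymptotic Hecke algebra. Congruences have been used to follow Deligne-Lusztig characters through the Glauberman correspondence in \cite{HT}, and character sheaves in \cite{CSG}. None of the results of these four papers is used below.

\section{Generalised Gelfand-Graev characters and families}\label{s:ggg}

We fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\BC$ and write $G_n=\bG^{F^n}$. If $F$ acts on a finite group $X$, the $F$-class of $x\in X$ is $\{a\inv xF(a)\mid a\in X\}$, and $C_{X,F}(x)$ is the group of those $a$ with $a\inv xF(a)=x$. Everything proved for $F$ applies also to its powers, and this will be used repeatedly.

\subsection{Generalised Gelfand-Graev characters}
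Let $C$ be an $F$-stable unipotent class. We recall Kawanaka's construction; for good $p$ see \cite{T16} and \cite[\S6]{BDT}. It may require replacing $\bG$ by a group which maps bijectively onto it, which does not change the $G_n$.

The group $\bG$ acts transitively on the pairs $(u,\lambda)$, where $u\in C$ and $\lambda$ is a cocharacter associated with $u$. The stabiliser $\bR$ of a pair has reductive identity component, and $\bR/\bR^\circ=A(u)$. A pair determines connected unipotent groups $\bU_1\supseteq\bU_2$ and a $\bU_1$-invariant homomorphism $\varphi:\bU_2\to\mathbb G_a$. The commutator makes $\bU_1/\bU_2$ a symplectic space. All this is equivariant for $\bG$ and $F$.

As $p$ is odd, the elements of $\bU_1/\ker\varphi$ inverted by $\lambda(-1)$ form a section of $\bU_1/\bU_2$. Hence $\varphi$ extends canonically to the preimage of any Lagrangian subspace $\Lambda$. We call $\xi=(u,\lambda,\Lambda)$ a \emph{datum}, and write $\bU_\xi$ for this preimage and $\varphi_\xi$ for the extension.

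Fix a non-trivial character of $\BF_p$. If $F^n$ fixes $\xi$, composing it with the trace and with $\varphi_\xi$ gives a linear character $\psi_\xi$ of $\bU_\xi^{F^n}$. The induced character $\Gamma_\xi$ is the generalised Gelfand-Graev character $\Gamma_u$ of $G_n$. Let $e_\xi\in\BC G_n$ be the idempotent of $\psi_\xi$. For a unitary irreducible representation $\rho$ of $G_n$, let $V_\rho^\xi$ be the image of $\rho(e_\xi)$. Its dimension is $\scal{\Gamma_\xi}\rho$.

An \emph{arrow} $y:\xi'\to\xi$ is an element of $\bG$ carrying $(u',\lambda')$ to $(u,\lambda)$. Let $r$ be the codimension of $\Lambda\cap y\Lambda'$ in $\Lambda$. If $F^n$ fixes $\xi,\xi'$ and $y$, put $t_y=(-1)^rq^{nr/2}e_\xi\,y\,e_{\xi'}$. The idempotents attached to Lagrangians are projections of rank one in the Heisenberg representation, whence
\begin{equation}\label{eq:ty}
t_y^*=t_{y\inv},\qquad t_y^*t_y=e_{\xi'},\qquad t_yt_{y'}\in\BC^\times t_{yy'}.
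\end{equation}

Fix an $F$-stable datum $\xi$ and put $A=A(u)$. An $F$-stable datum $\xi'$ has \emph{type} $g\in A$ if there is an arrow $y:\xi\to\xi'$ such that $y\inv F(y)$ has image $g$. Every $g$ occurs, by Lang's theorem, and $u_g$ denotes the unipotent element of a datum of type $g$.

\subsection{Families}
Let $\bT$ be a maximally split torus, with Weyl group $W$. Let $\CL$ be a Kummer system on $\bT$. Let $W_\CL$ be the reflection group of the coroots along which $\CL$ is trivial, and let $c$ be a family of $W_\CL$. Suppose that the $W$-orbit of $(\CL,c)$ is $F$-stable.

If the centre of $\bG$ is connected, this pair defines a family of irreducible characters of $\bG^F$ \cite{livre}. In general, choose a regular embedding $\bG\subseteq\tilde\bG$. The family $\CF$ of $(\CL,c)$ consists of the constituents of the restrictions to $\bG^F$ of the characters in the families $(\tilde\CL,c)$ of $\tilde\bG^F$, where $\tilde\CL$ extends $\CL$; compare \cite[\S11]{US}. The same pair defines a family $\CF_n$ of $G_n$ for each $n$. All members of all the $\CF_n$ have the same wave front set \cite{US,T16}. From now on this is our class $C$.

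We write $\nu_\rho$ for the generic denominator of $\rho$, usually denoted $n_\rho$. It is the positive integer whose inverse is the leading coefficient of the degree polynomial of $\rho$.

\begin{proposition}\label{prop:input}
\begin{enumerate}
\item There is $\kappa\in\frac12\BZ$ such that $\nu_\rho\rho(1)q^{-2n\kappa}|G_n|\inv$ tends to $1$ as $n\to\infty$, uniformly in $\rho\in\CF_n$.
\item For $\rho\in\CF$ we have $\sum_{g\in A}\scal{\Gamma_{u_g}}\rho=|A|/\nu_\rho$.
\item There is a mixed complex on $\bG$, defined over $\BF_q$, whose characteristic function on $G_n$ has the form $\Phi_n=\sum_{\rho\in\CF_n}\pm\nu_\rho\inv\rho$ for every $n$. Moreover $\sum_{\rho\in\CF_n}\nu_\rho^{-2}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many degree polynomials occur, and their degree depends only on $(\CL,c)$ \cite[4.26]{livre}. This gives (i). Part (ii) is due to Lusztig \cite[11.2]{US}, and is \cite[Prop.~15.4]{T16} for good $p$.

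For (iii), let $\CW$ be the stabiliser of $(\CL,c)$ in $W\rtimes\langle F\rangle$, and put $W_c=\CW\cap W$. The special representation $E\in c$ occurs exactly once in the first symmetric power of $X(\bT)\otimes\mathbb Q$ which contains it. It therefore extends to a representation $\tilde E$ of $\CW$. Put
$$
\Phi_n=|W_c|\inv\sum_{wF^n\in\CW}\Tr(wF^n,\tilde E)\,R_{\bT_w}^\bG(\theta_w),
$$
where $\theta_w$ is the character of $\bT_w^{F^n}$ defined by $\CL$.

Normalising at $1\in\bT$ makes $\CL$ equivariant under $\CW$. The complex $K$ induced from $\CL$ then carries compatible isomorphisms indexed by $\CW$. Up to a fixed sign, the one indexed by $wF^n$ has characteristic function $R_{\bT_w}^\bG(\theta_w)$, by \cite{GF} and \cite[Thm.~5.5]{S}. So a shift of $(K\otimes\tilde E)^{W_c}$ has characteristic functions $\Phi_n$. The representation $\tilde E|_{W_c}$ induces irreducibly to the stabiliser of $\CL$ in $W$. The Deligne-Lusztig orthogonality formula therefore gives $\scal{\Phi_n}{\Phi_n}=1$.

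It remains to decompose $\Phi_n$, and we may take $n=1$. Induction to $\tilde\bG^F$ replaces each $\theta_w$ by the sum of its extensions. These correspond to the extensions $\tilde\CL$ of $\CL$ fixed by $wF$, and each $\tilde\CL$ has stabiliser $W_\CL$ in $W$. Group the terms by $W_c$-orbits of the $\tilde\CL$. Then $\Ind\Phi_1$ becomes the sum, over the distinct families $(\tilde\CL,c)$ of $\tilde\bG^F$, of the almost character of the special representation.

By \cite[4.23, 4.26]{livre}, it follows that $\scal{\Ind\Phi_1}{\tilde\rho}$ is $\pm\nu_{\tilde\rho}\inv$ for $\tilde\rho$ in these families, and is $0$ otherwise. Suppose that the restriction of $\tilde\rho$ is a sum of $k$ conjugates of $\rho$. Then $\nu_\rho=k\nu_{\tilde\rho}$. Since $\Phi_1$ is $\tilde\bG^F$-invariant, we also have $\scal{\Ind\Phi_1}{\tilde\rho}=k\scal{\Phi_1}\rho$. The result follows.
\end{proof}

In particular, for $\rho\in\CF_n$ we have
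\begin{equation}\label{eq:bounds}
\nu_\rho\le|A|,\qquad \dim V_\rho^\xi\le|A|,\qquad |\CF_n|\le|A|^2 .
\end{equation}

\section{Characteristic functions over large fields}\label{s:sums}

A \emph{unitary sum} is a function $a(n)=\sum_jc_j\alpha_j^n$ of the integer $n\ge1$, where the sum is finite, $c_j\in\BZ$, and the $\alpha_j$ are distinct complex numbers of modulus $1$. These functions form a ring. A function $a$ on the multiples of $k$ is also called a unitary sum if $n\mapsto a(kn)$ is one. Means are taken in the sense of Ces\`aro.

\begin{lemma}\label{lem:sums}
Let $a$ be a unitary sum and let $L\ge1$.
\begin{enumerate}
\item For each $n$ there is a sequence of integers $n'\equiv n \pmod L$ tending to infinity along which $a(n')\to a(n)$. One sequence serves for any finite set of unitary sums.
\item The mean of $|a|^2$ is $\sum_jc_j^2$. Hence if $|a(n)|\le1$ for all $n$, then $a=0$ or $a(n)=\pm\alpha^n$.
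\item If $a$ is not identically zero on the integers prime to $L$, then the mean of $|a|^2$ over those integers is at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Dirichlet's approximation theorem, and (ii) is the orthogonality of the sequences $\alpha_j^n$.

For (iii), write $a(n)=\sum_\beta\beta^nd_\beta(n)$. Here the $\beta^L$ are distinct, and each $d_\beta(n)$ is an integral combination of $n$-th powers of $L$-th roots of unity. The mean in question is the sum over $\beta$ of the average of $|d_\beta(k)|^2$ for $k\in(\BZ/L)^\times$. These $d_\beta(k)$ are the Galois conjugates of the algebraic integer $d_\beta(1)$. If that integer is non-zero, the average is at least $1$ by the inequality of arithmetic and geometric means.
\end{proof}

Let $\CP$ be the set of isomorphism classes of simple perverse sheaves on $\bG$ which have a pure structure over some finite field. It is permuted by $F$. For $M\in\CP$, let $k(M)$ be the length of its orbit, and choose a structure of weight $0$ on $M$ over $\BF_{q^{k(M)}}$. This gives a characteristic function $f_{M,n}$ on $G_n$ whenever $k(M)\mid n$. We keep these functions when $F$ is replaced by a power.

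For functions on $G_n$ put $(f,f')=\sum_xf(x)\overline{f'(x)}$ and $\|f\|^2=(f,f)$. Katz's orthogonality theorem (\cite[1.7.2]{Ka}, \cite[Thm.~7.13]{SFFK}) states that
\begin{equation}\label{eq:orth}
(f_{M,n},f_{M',n})\longrightarrow\delta_{M,M'}\qquad(n\to\infty).
\end{equation}
It holds for geometrically simple perverse sheaves of weight $0$ on any quasi-projective variety.

A sequence $f=(f_n)$ of functions on the $G_n$ is \emph{geometric} if it is an integral combination of the sequences of characteristic functions of mixed complexes defined over $\BF_q$. Geometric sequences are stable under convolution, under $x\mapsto x\inv$, and under multiplication by $q^{\pm n/2}$.

\begin{lemma}\label{lem:lead}
Let $f$ be geometric, with $\|f_n\|$ bounded. There are unique unitary sums $[f:M]$ on the multiples of $k(M)$, for $M\in\CP$, almost all zero, such that
$$
\Bigl\|f_n-\sum_{M\in\CP^{F^n}}[f:M](n)\,f_{M,n}\Bigr\|\longrightarrow0.
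$$
Replacing $F$ by a power simply restricts the $[f:M]$.
\end{lemma}

\begin{proof}
A simple mixed perverse sheaf over $\BF_q$ is pure, and is the direct image of a geometrically simple one over an extension \cite[5.3.4, 5.3.9]{BBD}. So $f_n$ is exactly a finite sum $\sum_M a_M(n)f_{M,n}$, where $a_M(k(M)n)$ is an integral combination of $n$-th powers of complex numbers. By \eqref{eq:orth} each $a_M$ is bounded, so these numbers have modulus at most $1$. Let $[f:M]$ be the part of $a_M$ given by those of modulus $1$. Uniqueness follows from \eqref{eq:orth} and Lemma \ref{lem:sums}(i), and it implies the last assertion.
\end{proof}

\section{A basis for the endomorphism algebra}\label{s:basis}

In this section and the next, $n$ always runs over the integers for which $F^n$ fixes the data, arrows and sheaves under discussion. We identify functions on $G_n$ with elements of $\BC G_n$.

\subsection{The sheaves belonging to a family}
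Let $P_n$ be the orthogonal projection of $\BC G_n$ onto the sum of the matrix blocks of the $\rho\in\CF_n$. Put $\hat f=(q^{n\kappa}\rho(f))_{\rho\in\CF_n}$. By Plancherel's formula and Proposition \ref{prop:input}(i), uniformly in $f$,
\begin{equation}\label{eq:planch}
\|P_nf\|^2=(1+o(1))\,\tau(\hat f\hat f^*),\qquad\text{where }\tau=\sum_{\rho\in\CF_n}\nu_\rho\inv\Tr_\rho .
\end{equation}

Let $S_n$ be the square of the operator of convolution with $q^{2n\kappa}\Phi_n(x\inv)$. It acts on the block of $\rho\in\CF_n$ by the scalar $(q^{2n\kappa}|G_n|/\nu_\rho\rho(1))^2$, and on the other blocks by $0$. Thus $S_n-P_n\to0$ in operator norm. Unlike $P_n$, the operator $S_n$ is known to preserve geometric sequences.

For data $\xi,\xi'$, let $\Pi_n$ be the orthogonal projection $f\mapsto e_\xi(P_nf)e_{\xi'}$. The map $f\mapsto\hat f$ identifies its image $\CE_n(\xi,\xi')$ with $\bigoplus_{\rho\in\CF_n}\Hom(V_\rho^{\xi'},V_\rho^\xi)$.

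\begin{lemma}\label{lem:Y}
For each $M\in\CP$, the norm $\|\Pi_nf_{M,n}\|$ tends to $0$ or to $1$. Let $\CY(\xi,\xi')$ be the set of $M$ for which it tends to $1$. Then:
\begin{enumerate}
\item $\CY(\xi,\xi')$ is finite, and $F$ maps it onto $\CY(F\xi,F\xi')$.
\item Its members are equivariant on the left for $(\bU_\xi,\psi_\xi)$ and on the right for $(\bU_{\xi'},\psi_{\xi'})$, so that $e_\xi f_{M,n}e_{\xi'}=f_{M,n}$.
\item If $f$ is bounded and geometric, and $f_n\in\CE_n(\xi,\xi')$, then $[f:M]=0$ for $M\notin\CY(\xi,\xi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $e_\xi(S_nf_{M,n})e_{\xi'}$ is bounded and geometric. Its coefficient at $M$ is a unitary sum $a$ with $a(n)=\|\Pi_nf_{M,n}\|^2+o(1)$. By Lemma \ref{lem:sums}(i), all values of $a$ lie in $[0,1]$. By Lemma \ref{lem:sums}(ii), $a$ is constant and equal to $0$ or $1$.

For $M\in\CY(\xi,\xi')$ the functions $\Pi_nf_{M,n}$ are asymptotically orthonormal. The dimension of $\CE_n(\xi,\xi')$ is bounded, by \eqref{eq:bounds}, so the set is finite. The automorphism $F$ of $G_n$ fixes $\Phi_n$, and hence preserves $\CF_n$. This proves (i).

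For (ii), we have $(e_\xi f_{M,n},f_{M,n})\to1$. This quantity is the inner product of the characteristic functions of two simple perverse sheaves of weight $0$ on $\bU_\xi\times\bG$. Up to shift and twist, one is the pullback of $M$ under the action map, and the other is the external product of $M$ with an Artin-Schreier sheaf. They are isomorphic by \eqref{eq:orth}. The right action is treated in the same way.

For (iii), note that $(f_n,f_{M,n})=(f_n,\Pi_nf_{M,n})\to0$.
\end{proof}

\begin{lemma}\label{lem:action}
An arrow $y:\xi'\to\xi$ defines a bijection $M\mapsto yM$ from $\CY(\xi',\xi'')$ to $\CY(\xi,\xi'')$. If $F^k$ fixes all the objects involved, then for some $\alpha$ of modulus $1$,
\begin{equation}\label{eq:act}
t_yf_{M,n}=\alpha^{n/k}f_{yM,n}\qquad(k\mid n).
\end{equation}
This action is compatible with composition and with $F$. It depends only on the connected component of $y$ in the variety of arrows. There is a similar action on the right, which commutes with it.
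\end{lemma}

\begin{proof}
Translate $M$ by $y$, average against $\psi_\xi$ over the $r$-dimensional vector space $\Lambda/(\Lambda\cap y\Lambda')$, and apply $[r](r/2)$. In local trivialisations of $\bG\to\bU_1\backslash\bG$, this averaging is a partial Fourier-Deligne transform. It therefore gives a simple perverse sheaf $yM$ of weight $0$ \cite{La}, whose characteristic function is $t_yf_{M,n}$. This proves \eqref{eq:act}.

By \eqref{eq:ty}, left multiplication by $t_y$ maps $\CE_n(\xi',\xi'')$ isometrically onto $\CE_n(\xi,\xi'')$. So $yM\in\CY(\xi,\xi'')$. The compatibilities follow from \eqref{eq:ty} and \eqref{eq:orth}. Finally, $\bR^\circ$ is generated by tori, which are divisible groups. It therefore acts trivially on any finite set.
\end{proof}

In particular $A\times A$ acts on $\CY(\xi,\xi)$. Suppose that $\xi$ is $F$-stable and that $\xi',\xi''$ have types $g,g'$. The arrows which define the types identify $\CY(\xi',\xi'')$ with $\CY(\xi,\xi)$, and under this identification $F$ becomes
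\begin{equation}\label{eq:twist}
M\longmapsto gF(M)g'^{-1}.
\end{equation}

\subsection{Passage to the limit}
A finite collection $(\xi_j)_{j\in J}$ of $F$-stable data, with repetitions allowed, is \emph{balanced} if types $g_j$ can be assigned so that all elements of $A$ occur equally often. Any finite set of $F$-stable data is part of a balanced collection. Fix such a collection and put
$$
B=\coprod_{j,j'\in J}\CY(\xi_j,\xi_{j'})^F .
$$

Choose $L$ divisible by $|A|$ and by the orders of $F$ on $A$ and on all the $\CY(\xi_j,\xi_{j'})$. Call $n$ \emph{admissible} if it is prime to $L$. For such $n$, the set $B$ is unchanged when $F$ is replaced by $F^n$. The collection also remains balanced, because $gF\mapsto(gF)^n$ is a bijection from $AF$ to $AF^n$.

By Proposition \ref{prop:input}(ii), $V_\rho=\bigoplus_jV_\rho^{\xi_j}$ then has dimension $|J|/\nu_\rho$. Hence
$$
\CE_n=\bigoplus_{j,j'}\CE_n(\xi_j,\xi_{j'})\simeq\bigoplus_{\rho\in\CF_n}\End V_\rho
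$$
has dimension $|J|^2$. On the algebra on the right, $\tau(1)=|J|$, and the trace of the regular representation is $|J|\tau$.

To describe the unit and the product, take $M\in\CY(\xi,\xi')$ and $M'\in\CY(\xi',\xi'')$, and put
$$
\varepsilon_{\xi,n}=q^{-n\kappa}S_ne_\xi,\qquad f_{M,M',n}=q^{n\kappa}S_n(f_{M,n}f_{M',n}).
$$
These sequences are geometric, and lie in $\CE_n(\xi,\xi)$ and $\CE_n(\xi,\xi'')$ respectively. We have $\hat\varepsilon_{\xi,n}=(\rho(e_\xi))_\rho+o(1)$ and $\hat f_{M,M',n}=\hat f_{M,n}\hat f_{M',n}+o(1)$. They are bounded by \eqref{eq:bounds} and \eqref{eq:planch}. We may thus define unitary sums
$$
c^M=[\varepsilon_\xi:M]\quad(M\in\CY(\xi,\xi)),\qquad c_{M,M'}^{M''}=[f_{M,M'}:M''].
$$
For elements of $B$, these symbols denote $0$ when the indices in $J$ do not match.

\begin{proposition}\label{prop:trans}
The group $A\times A$ acts transitively on $\CY(\xi,\xi)$, and $|B|=|J|^2$.
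\end{proposition}

\begin{proof}
Along admissible $n$ we have $\sum_j\|\varepsilon_{\xi_j,n}\|^2\to|J|$. So some $\CY(\xi_j,\xi_j)$ is non-empty, by Lemmas \ref{lem:lead} and \ref{lem:Y}(iii). By Lemma \ref{lem:action}, so is $\CY(\xi,\xi)$.

Let $m$ be the number of $F$-stable orbits of $A\times A$ on $\CY(\xi,\xi)$. Burnside's lemma and \eqref{eq:twist} give $|B|=m|J|^2$. On the other hand \eqref{eq:orth} gives $|B|\le\dim\CE_n=|J|^2$. Thus $m\le1$. Applied to a power of $F$ which fixes $\CY(\xi,\xi)$ pointwise, this shows that there is only one orbit. That orbit is $F$-stable, so $m=1$.
\end{proof}

Every infinite set of admissible integers contains a sequence with the following two properties. First, the $\CF_n$ can be identified with one fixed set in such a way that $\nu_\rho$ and $\dim V_\rho^{\xi_j}$ are independent of $n$. Secondly, in suitable orthonormal bases of these spaces, $\hat f_{M,n}$ converges to some $b_M$ for each $M\in B$. We call such a choice a \emph{limit}, and write $\CE=\bigoplus_\rho\End V_\rho$ for the resulting algebra.

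By \eqref{eq:orth}, \eqref{eq:planch} and Proposition \ref{prop:trans}, the $b_M$ form an orthonormal basis of $\CE$ for the form $\tau(ab^*)$. Moreover
\begin{equation}\label{eq:limit}
1=\sum_{M\in B}c^Mb_M,\qquad b_Mb_{M'}=\sum_{M''\in B}c_{M,M'}^{M''}b_{M''},
\end{equation}
where each coefficient stands for its limit along the sequence.

\begin{remark}\label{rem:value}
By Lemma \ref{lem:sums}(i), for each admissible $n$ there is a limit in which all the coefficients in \eqref{eq:limit} take their values at $n$. So a relation between these coefficients which holds in every limit holds at every admissible $n$, and in particular at $n=1$.
\end{remark}

\section{The unit element and the subquotient}\label{s:unit}

For a datum $\xi$, put $I(\xi)=\{M\in\CY(\xi,\xi)\mid c^M\ne0\}$.

\begin{proposition}\label{prop:unit}
For $i\in I(\xi)$ we have $|c^i(n)|=1$ for all $n$. There are maps $t:\CY(\xi,\xi')\to I(\xi)$ and $s:\CY(\xi,\xi')\to I(\xi')$ with the following property. In every limit, the elements $p_i=c^ib_i$, for $i\in\coprod_jI(\xi_j)^F$, are orthogonal self-adjoint idempotents with sum $1$, and
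$$
p_ib_M=\delta_{i,t(M)}b_M,\qquad b_Mp_i=\delta_{i,s(M)}b_M\qquad(M\in B).
$$
The sets $I(\xi)$ and the maps $s,t$ are compatible with $F$, and are unchanged when $F$ is replaced by a power.
\end{proposition}

\begin{proof}
In any limit, $\sum_{M}|c^M|^2=\tau(1)=|J|$. For each $M\in B$, the sum $\sum_{M'}\|b_Mb_{M'}\|^2$ is the regular trace of $b_M^*b_M$, so it also equals $|J|$. By Remark \ref{rem:value}, for all admissible $n$ we therefore have
$$
\sum_{M,M',M''\in B}\bigl|c^M(n)c_{M,M'}^{M''}(n)\bigr|^2=|B|,\qquad
\sum_{M\in B}c^M(n)c_{M,M'}^{M''}(n)=\delta_{M',M''}.
$$
The second equation shows that, for each $M'$, at least one of the unitary sums $c^Mc_{M,M'}^{M''}$ is not identically zero on the admissible integers. Take means in the first equation and apply Lemma \ref{lem:sums}(iii). We find that there is exactly one such sum for each $M'$. By the second equation it has $M''=M'$, and it equals $1$ on the admissible integers. Denote its index $M$ by $t(M')$.

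In any limit, left multiplication by $p_M=c^Mb_M$ is thus the orthogonal projection onto the span of the $b_{M'}$ with $t(M')=M$. So the $p_M$ are orthogonal self-adjoint idempotents with sum $1$. If $M$ is not in the image of $t$, then $c^M$ vanishes at all admissible $n$.

If $M=t(M')$, then in every limit
$$
|c^M|^2=\tau(p_M)=|t\inv(M)|/|J| .
$$
Call this constant $r$. On the admissible integers we have $|c^M|^2=r$ and $|c_{M,M'}^{M'}|^2=1/r$. Lemma \ref{lem:sums}(iii) gives $r\ge1$ and $1/r\ge1$, so $r=1$. The map $s$ is obtained in the same way from right multiplication.

It remains to compare the different powers of $F$. Apply what has been proved to each $F^n$, with a balanced collection containing $\xi$ and $\xi'$. We find that $|c^M(n)|$ and $c^M(n)c_{M,M'}^{M'}(n)$ lie in $\{0,1\}$ for every $n$ for which they are defined. By Lemma \ref{lem:sums}(ii) they are independent of $n$. Hence the indices of the non-zero $p_M$ are exactly the $F$-fixed members of the $I(\xi_j)$, and $t$ does not depend on the power of $F$. The same holds for $s$. Compatibility with $F$ follows by applying the automorphism $F$ of $G_n$.
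\end{proof}

\begin{proposition}\label{prop:sub}
\begin{enumerate}
\item An arrow $y:\xi'\to\xi$ maps $I(\xi')$ onto $I(\xi)$ by $i\mapsto yiy\inv$. We have $t(yM)=yt(M)y\inv$ and $s(yM)=s(M)$, and symmetrically on the right.
\item The group $A$ acts transitively on $I(\xi)$. Fix $i\in I(\xi)$ and put
$$
H=\{a\in A\mid aia\inv=i\},\qquad N=\{a\in A\mid ai=i\}.
$$
Then $N\trianglelefteq H$, and $h\mapsto hi$ identifies $\CG=H/N$ with $\{M\mid s(M)=t(M)=i\}$.
\item For sufficiently divisible $k$ there are a sign $\sigma$ and a $2$-cocycle $\omega$ on $\CG$, with values of modulus $1$, such that
$$
c_{\gamma,\gamma'}^{\gamma''}(n)=\sigma\,\omega(\gamma,\gamma')^{n/k}\,\delta_{\gamma\gamma',\gamma''}\qquad(\gamma,\gamma',\gamma''\in\CG,\ k\mid n).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace $F$ by a power $F^k$ which fixes all the sheaves involved and a representative of each component of arrows.

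We have $t_y\varepsilon_{\xi'}t_y^*=\varepsilon_\xi$, so \eqref{eq:act} gives the first assertion of (i). In a limit we may assume that $(\rho(t_y))_\rho$ converges. Its limit is a partial isometry which conjugates $p_i$ to $p_{yiy\inv}$ and sends $b_M$ to a multiple of $b_{yM}$. The rest of (i) follows.

For (ii), note that $s(i)=t(i)=i$. By Proposition \ref{prop:trans}, any $M\in\CY(\xi,\xi)$ has the form $aia'$, and then $t(M)=aia\inv$ and $s(M)=a'^{-1}ia'$. Taking $M\in I(\xi)$ proves transitivity. If $s(M)=t(M)=i$, then $a,a'\in H$ and $M=aa'i$. If $a\in N$, then $aia\inv=t(ai)=i$, so $N\le H$. Finally, for $h\in H$ and $a\in N$ we have $hah\inv i=haih\inv=hih\inv=i$. Thus $N$ is normal in $H$.

For (iii), write $c^i(n)=\sigma\beta^{n/k}$, using Lemma \ref{lem:sums}(ii). Proposition \ref{prop:unit} gives $f_{i,\gamma',n}=\sigma\beta^{-n/k}f_{\gamma',n}+o(1)$. Multiply on the left by $t_y$, where $y$ represents $\gamma$, and use \eqref{eq:act} on both sides. This gives the stated formula. Associativity in \eqref{eq:limit}, together with Remark \ref{rem:value}, shows that $\omega$ is a cocycle.
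\end{proof}

\section{Projections, Mellin transforms and families}\label{s:main}

\subsection{The main theorem}
We write $\Proj_\CF$ for the orthogonal projection of class functions onto the span of $\CF$.

\begin{theorem}\label{thm:main}
Let $\bG$ be connected and reductive, let $p$ be odd and good, and let $\CF$ be any family of irreducible characters of $\bG^F$, with wave front set $C$. There are $u\in C^F$ and $F$-stable subgroups $N\trianglelefteq H$ of $A=A(u)$ with the following properties, where $\CG=H/N$.
\begin{enumerate}
\item The members of $\CF$ can be labelled bijectively as $\rho_{(x,\chi)}$. Here $x$ runs over the $F$-classes of $\CG$, and $\chi$ runs over the irreducible characters of a twisted group algebra of $C_{\CG,F}(x)$. The generic denominator of $\rho_{(x,\chi)}$ is $|C_{\CG,F}(x)|/\chi(1)$.
\item Put $\mu_x=\sum_\chi\chi(1)\rho_{(x,\chi)}$. Then for every $g\in A$,
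$$
\Proj_\CF\Gamma_{u_g}=\sum_{\substack{aH\in A/H\\ a\inv gF(a)\in H}}\mu_{a\inv gF(a)N}.
$$
\item The same groups $H$ and $N$ serve for all powers of $F$. For sufficiently divisible $k$, the order of $\CG$ is the largest generic denominator in $\CF_k$. In particular, if the centre of $\bG$ is connected, then $\CG$ has the order of the group attached to the family by Lusztig.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from any $F$-stable datum $\xi$. Since $A$ is transitive on $I(\xi)$, some $gF$ has a fixed point there. After replacing $\xi$ by a datum of type $g$, we may choose $i\in I(\xi)^F$. The groups $H$ and $N$ of Proposition \ref{prop:sub} are then $F$-stable, and do not depend on the power of $F$. We first prove (i) and (ii) in an arbitrary limit, and then return to $\bG^F$.

\emph{Step 1: the multiplicities in a limit.}
Let $\xi_j$ have type $g$. By \eqref{eq:twist}, the elements $\iota\in I(\xi_j)^F$ correspond to the cosets $aH$ with $a\inv gF(a)\in H$. Attach to $\iota$ the element $x=a\inv gF(a)N$ of $\CG$, which is well defined up to $F$-conjugacy. Let $d_\iota(\rho)$ be the rank of $p_\iota$ on $V_\rho$.

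Take a second such element $\iota'$, with corresponding $g',a',x'$. The sheaves $M$ with $t(M)=\iota$ and $s(M)=\iota'$ correspond to the $a\gamma a'^{-1}$ with $\gamma\in\CG$. Such a sheaf is $F$-fixed exactly when $x'=\gamma\inv xF(\gamma)$. By Proposition \ref{prop:unit},
$$
\sum_\rho d_\iota(\rho)d_{\iota'}(\rho)=\dim p_\iota\CE p_{\iota'}=
\begin{cases}|C_{\CG,F}(x)|&\text{if $x$ and $x'$ are $F$-conjugate,}\\ 0&\text{otherwise.}\end{cases}
$$
In the first case $\sum_\rho(d_\iota(\rho)-d_{\iota'}(\rho))^2=0$. In the second, $d_\iota$ and $d_{\iota'}$ have disjoint supports. So $d_\iota=d_x$ depends only on the $F$-class of $x$, and every class occurs. Since the $p_\iota$ have sum $1$,
\begin{equation}\label{eq:dims}
\dim V_\rho^{\xi_j}=\sum_{aH\,:\,a\inv gF(a)\in H}d_{a\inv gF(a)N}(\rho).
\end{equation}
Averaging over $g$ and using Proposition \ref{prop:input}(ii) gives $\nu_\rho\inv=|\CG|\inv\sum_{x\in\CG}d_x(\rho)$. Hence each $\rho$ lies in the support of $d_x$ for exactly one $F$-class $x$, and for that class
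\begin{equation}\label{eq:dx}
d_x(\rho)=|C_{\CG,F}(x)|/\nu_\rho .
\end{equation}

\emph{Step 2: the algebra $p_\iota\CE p_\iota$.}
Let $\CG_\iota$ be the set of $M$ with $s(M)=t(M)=\iota$. It is identified with the group $\CG$, with $F$ acting by the automorphism $\gamma\mapsto xF(\gamma)x\inv$. Thus $\CG_\iota^F=C_{\CG,F}(x)$, and the $b_M$ with $M\in\CG_\iota^F$ form a basis of $p_\iota\CE p_\iota$.

By \eqref{eq:dx}, the regular trace of this algebra is $|\CG_\iota^F|\,\tau$. So for $M\in\CG_\iota^F$ we have $\sum_{M'\in\CG_\iota^F}\|b_Mb_{M'}\|^2=|\CG_\iota^F|$. Apply this to each $F^n$, with the same $\iota$ and $M$. By Remark \ref{rem:value},
$$
\sum_{M',M''\in\CG_\iota^{F^n}}|c_{M,M'}^{M''}(n)|^2=|\CG_\iota^{F^n}|\qquad\text{for all }n\ge1 .
$$
Now take means over all $n$. The mean of the right side is $\sum_{M'\in\CG_\iota}1/k(M')$. On the left, $k(MM')=k(M')$, and $c_{M,M'}^{MM'}$ is a non-zero unitary sum by Proposition \ref{prop:sub}(iii). By Lemma \ref{lem:sums}(ii), the term $(M',MM')$ contributes at least $1/k(M')$.

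Equality must therefore hold for each of these terms, and all other terms vanish. So $|c_{M,M'}^{M''}(n)|=\delta_{MM',M''}$ for all $n$. In every limit, $p_\iota\CE p_\iota$ is thus a twisted group algebra of $C_{\CG,F}(x)$. Its simple modules are the non-zero spaces $p_\iota V_\rho$, of dimension $d_x(\rho)$. Together with \eqref{eq:dims} and \eqref{eq:dx}, this proves (i) and (ii) in the limit.

\emph{Step 3: return to $\bG^F$.}
Take the limit along primes $n\equiv1\pmod{pL|G_1|}$. For such $n$, the automorphism $F$ of $G_n$ has order dividing $n$. Hence $|G_n|\equiv|G_1|\pmod n$, and $n$ is prime to $|G_n|$. If $n$ is large, $F$ fixes every member of $\CF_n$, by \eqref{eq:bounds}.

Glauberman's theorem \cite[13.1, 13.14]{I} gives a bijection $\rho\mapsto\rho^\flat$ from $\Irr(G_n)^F$ to $\Irr(G_1)$ such that $\rho|_{G_1}\equiv\pm\rho^\flat\pmod n$. Below, congruences are modulo a prime ideal of algebraic integers lying over $n$. The sum of an $F$-invariant integral function over an $F$-stable subset of $G_n$ is congruent to its sum over the fixed points.

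For $z\in G_1$, we have $\Phi_n(z)=\sum\pm\alpha^n$, where the algebraic numbers $\alpha$ do not depend on $n$. For large $n$ it follows that $\Phi_n(z)\equiv\Phi_1(z)^n\equiv\Phi_1(z)$. The last congruence holds because $\Phi_1(z)$ lies in the field of $|G_1|$-th roots of unity. Hence
$$
\scal{\Phi_n}\rho\equiv\pm\scal{\Phi_1}{\rho^\flat}.
$$
Each side is either $0$ or $\pm\nu\inv$ with $\nu\le|A|$. So $\rho\mapsto\rho^\flat$ maps $\CF_n$ onto $\CF$.

Since $n\equiv1\pmod p$, the character $\psi_{\xi_j}$ for $F^n$ restricts to the one for $F$. Therefore $\dim V_\rho^{\xi_j}\equiv\pm\dim V_{\rho^\flat}^{\xi_j}\pmod n$. Both dimensions lie between $0$ and $|A|$, so they are equal for large $n$. Proposition \ref{prop:input}(ii) then gives $\nu_\rho=\nu_{\rho^\flat}$. Transporting the labels of Step 2 to $\CF$ proves (i) and (ii).

\emph{Step 4: the order of $\CG$.}
By (i), every generic denominator is at most $|\CG|$. Let $k$ be as in Proposition \ref{prop:sub}(iii), and replace $F$ by $F^{k'}$, where $k|\CG|$ divides $k'$. The cocycle $\omega^{|\CG|}$ is a coboundary, and the coboundaries of modulus $1$ form a compact group. So in every limit $p_i\CE p_i$ is the ordinary group algebra of $\CG$. Its trivial character labels a member of $\CF_{k'}$ with generic denominator $|\CG|$. The last assertion of (iii) follows from \cite[4.26]{livre}.
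\end{proof}

\begin{corollary}\label{cor:mult}
\begin{enumerate}
\item The character $\rho_{(x,\chi)}$ occurs in $\Gamma_{u_g}$ if and only if $g$ is $F$-conjugate in $A$ to an element of the coset $x\subseteq H$.
\item If $A$ is abelian and $F$ acts trivially on it, then $\scal{\Gamma_{u_g}}{\rho_{(x,\chi)}}$ is $[A:H]\chi(1)$ for $g\in x$, and is $0$ otherwise.
\item The sum $\sum_{\rho\in\CF}\nu_\rho\inv\scal{\Gamma_{u_g}}\rho$ is the number of fixed points of $gF$ on $A/H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) restate Theorem \ref{thm:main}(ii). For (iii), each $\mu_x$ contributes $\sum_\chi\chi(1)^2/|C_{\CG,F}(x)|=1$.
\end{proof}

\subsection{Unipotent families}
Let $\bG$ be simple and adjoint. Let $C$ be an $F$-stable special class, and let $\bar A$ be Lusztig's canonical quotient of $A$. The unipotent characters with unipotent support $C$ form a family. Lusztig labels them as $\pi_{(y,\chi)}$, with $y\in\bar A$ and $\chi\in\Irr C_{\bar A}(y)$; we use the conventions of \cite[\S6]{DLM}. Let $D$ be the Alvis-Curtis duality, and write $\pi^*$ for the irreducible character $\pm D\pi$. The $\pi^*_{(y,\chi)}$ form the unipotent family $\CF$ with wave front set $C$.

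\begin{corollary}\label{cor:uni}
For this family, $H=A$ and $\CG=\bar A$. One can choose $u\in C^F$ so that $F$ acts trivially on $\bar A$ and, for every $g\in A$ with image $\bar g\in\bar A$,
$$
\Proj_\CF\Gamma_{u_g}=\sum_{\chi\in\Irr C_{\bar A}(\bar g)}\chi(1)\,\pi^*_{(\bar g,\chi)} .
$$
\end{corollary}

\begin{proof}
In type $A$ the group $A(u)$ is trivial and there is nothing to prove. Otherwise, let $\Psi$ be the set of $\psi\in\Irr A$ such that $(C,\psi)$ is the Springer correspondent of a character $E_\psi$ in the family of $W$ attached to $C$.

By definition, $\bar A$ is the quotient of $A$ by the common kernel of $\Psi$. The character $E_\psi$ has label $(1,\psi)$ \cite[Cor.~0.5]{FS}. The set $\Psi$ separates the conjugacy classes of $\bar A$. This is clear if $\bar A$ is abelian. Otherwise $\Psi$ omits at most one irreducible character \cite[Rem.~6.2]{DLM}, and the claim follows from column orthogonality.

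For $F$-stable $\psi\in\Irr A$, put $\Gamma_\psi=\sum_g\tilde\psi(gF)\Gamma_{u_g}$, where $\tilde\psi$ is an extension of $\psi$ to $A\rtimes\langle F\rangle$. We use \cite[Cor.~3.14(i)]{DLM}, which rests on a formula of Lusztig extended to good $p$ in \cite{T16}. It states that, for suitable extensions, $\Proj_\CF\Gamma_\psi=|A|DR_{\tilde E_\psi}$ if $\psi\in\Psi$, and that $\Proj_\CF\Gamma_\psi=0$ for the other $\psi$ in the principal block. Here $R_{\tilde E_\psi}$ is the almost character. Outside the principal block, $\Gamma_\psi$ is orthogonal to all uniform functions.

By Proposition \ref{prop:input}(ii), $\sum_{\rho\in\CF}\nu_\rho\inv\rho$ is therefore a multiple of $DR_{\tilde E_1}$, and is orthogonal to $\Gamma_\psi$ for $\psi\ne1$. So its inner product with $\Gamma_{u_g}$ is independent of $g$. Apply this to a power of $F$ which acts trivially on $A$. Corollary \ref{cor:mult}(iii) then gives $H=A$.

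Let $\rho=\pi^*_{(y,\chi)}$ and $\psi\in\Psi$. By \cite[4.23]{livre}, $\scal{DR_{\tilde E_\psi}}\rho=\pm\psi(y)/\nu_\rho$, with a sign independent of $\psi$. Comparing with $\psi=1$, we may normalise the extensions so that
$$
|A|\inv\scal{\Gamma_\psi}\rho=\psi(y)/\nu_\rho .
$$
Let $x\in\CG$ be the first label of $\rho$ in Theorem \ref{thm:main}. By that theorem, the left side equals $\tilde\psi(xF)/\nu_\rho$ if $N\subseteq\ker\psi$, and is $0$ otherwise. Taking $y=1$ shows that $N\subseteq\ker\psi$ for all $\psi\in\Psi$. Thus $\CG$ maps onto $\bar A$, and Theorem \ref{thm:main}(iii) gives $\CG=\bar A$. Moreover $\tilde\psi(xF)=\psi(y)$.

Now replace $u$ by a twist for which $\pi^*_{(1,1)}$ has $x=1$. Then $\tilde\psi(F)=\psi(1)$, so $F$ acts as the identity in each $\tilde\psi$. Hence $F$ acts trivially on $\bar A$, and $\psi(x)=\psi(y)$ for all $\psi\in\Psi$. So $x$ and $y$ are conjugate. The multiplicity is $|C_{\bar A}(y)|/\nu_\rho=\chi(1)$, by \eqref{eq:dx}.
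\end{proof}

This is the formula of \cite[Thm.~6.5(ii)]{DLM}, with both hypotheses \cite[(6.1)]{DLM} removed. It also expresses $\Proj_\CF\Gamma_\psi$ as a multiple of the dual of the almost character with label $(1,\psi)$ for every $\psi\in\Irr\bar A$, whatever its block. This is the identity from which the root of unity in \cite[Thm.~6.5(iii)]{DLM} is read off.

\subsection{Kawanaka modules, and concluding remarks}
We return to an arbitrary group and family. Fix $g\in A$, and let $\bP=\bU_1\bR$ be the group attached to an $F$-stable datum $\xi'$ of type $g$. For a representation $\rho$ of $\bG^F$, let $\rho_\psi$ be the subspace on which $\bU_2^F$ acts through $\psi_{\xi'}$. It is a $\bP^F$-module.

\begin{proposition}\label{prop:kaw}
Suppose that $H=A$ and that $C_{A,F}(g)$ maps onto $C_{\CG,F}(gN)$. Then the $\bP^F$-modules $\rho_\psi$, for $\rho=\rho_{(gN,\chi)}$, are irreducible and pairwise non-isomorphic. Hence $\Ind_{\bP^F}^{\bG^F}\rho_\psi$ contains $\rho$ exactly once, and contains no other member of $\CF$.
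\end{proposition}

\begin{proof}
Here $I(\xi')$ has a single element $\iota$. The group $\bR^F$ maps onto $C_{A,F}(g)$, and hence onto $\CG_\iota^F$. Work in the limit of Step 3. By \eqref{eq:act}, the elements $t_y$ with $y\in\bR^F$ give non-zero multiples of all the basis elements of $p_\iota\CE p_\iota$. So for large $n$ they span $\bigoplus_{\rho\in\CF_n}\End V_\rho^{\xi'}$.

By the Stone-von Neumann theorem, a $\bP^{F^n}$-submodule of $\rho_\psi$ is generated by its image under $e_{\xi'}$. That image is stable under the $t_y$. The assertion therefore holds for $G_n$.

Finally, the inner product of the characters of $\rho_\psi$ and $\rho'_\psi$ is the average, over $z\in\bP^{F^n}$ and $v\in\bU_2^{F^n}$, of $\psi_{\xi'}(v)\inv\rho(zv)\overline{\rho'(z)}$. It lies between $0$ and $|A|^2$. As in Step 3, it is congruent up to sign, and hence equal, to the corresponding number for $\rho^\flat$ and $\rho'^\flat$.
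\end{proof}

Proper subgroups $H$ do occur. Let $\bG$ have type $G_2$, and let $C$ be the subregular class, so that $A$ is the symmetric group of degree $3$. Consider the characters induced from linear characters in general position of the two maximal parabolic subgroups. The Springer correspondence shows that for one of the two parabolics the multiplicities in the three $\Gamma_{u_g}$ are $3,1,0$. In this case $H=N$ has order $2$.

Some questions remain. Outside the unipotent series we have compared $\CG$ with Lusztig's group only through its order, and we have not computed the cocycles in Theorem \ref{thm:main}(i). The degrees $\chi(1)$, which are all that the multiplicity formula needs from the cocycles, are nevertheless given by the generic denominators. Corollary \ref{cor:uni} matches the first of Lusztig's two labels, but does not decide whether the modules of Proposition \ref{prop:kaw} match the second. We have not considered $p=2$ or bad primes.

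\end{document}
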